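\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Boundary and interior peaks of ground states]{Boundary and interior peaks for semilinear Neumann elliptic equations of critical exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ground state solutions of
\[
-d\Delta u+u=u(e^{u^2}-1)\ \text{ in }\Omega\subset\R^2,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\]
Chen, Lu and Zhang proved that a nonconstant ground state has a single peak, lying on the boundary, if $\Omega$ is smooth and $d$ is small, or if $\Omega$ is a disk. We find the optimal regularity for their first result: it holds in all $C^{1,\omega}$ domains if and only if $\omega$ satisfies the Dini condition. Otherwise all maximum points can be interior along a sequence $d\to0$. We extend their second result, for all $d>0$, to domains close to a disk in the Dini sense, and show that $C^1$ closeness is not enough. We also disprove the conjecture that a nonconstant ground state in a smooth domain always has a single maximum point, lying on the boundary. The maximum can lie deep inside a contractible domain, both for this equation and for all subcritical and critical powers in dimensions $n\ge3$. For the equation above, uniqueness of the maximum point fails even in convex domains.
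\end{abstract}
\maketitle
{\small {\bf Keywords:} Neumann problem; Trudinger-Moser growth; Ground state solutions; Dini condition; Interior peaks.}

\section{Introduction}
This paper asks when the peak of a ground state solution of a semilinear Neumann problem has to lie on the boundary. The question comes from models of chemotaxis and morphogenesis, in which the peak is the place of aggregation. We begin with what is known for polynomial nonlinearities.

In a smooth bounded domain $\Omega\subset\R^n$, $n\geq3$, consider
\begin{equation}\label{power}
-d\Delta u+u=u^p\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega,\qquad 1<p\le\tfrac{n+2}{n-2}.
\end{equation}
Ground states exist for all $d>0$, by Lin, Ni and Takagi \cite{LNT} for subcritical $p$, and by Adimurthi and Mancini \cite{AM} and Wang \cite{Wang} for critical $p$. For subcritical $p$ and small $d$, Ni and Takagi \cite{NT1,NT2} showed that a ground state has one local maximum point, which lies on $\partial\Omega$ near a point of largest mean curvature. See \cite{NPT} for the critical case. The following conjecture, recorded as open in \cite[Section 1]{CLZ}, says that $d$ need not be small.

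\medskip
\noindent\textbf{Conjecture.} \textit{For every $d>0$, a nonconstant ground state attains its maximum at exactly one point, and this point belongs to $\partial\Omega$.}
\medskip

Lin \cite{Lin} proved the conjecture for balls.

In the plane, the role of the critical Sobolev imbedding is played by the Trudinger-Moser inequality \cite{Mo}:
\begin{equation}\label{TM}
\int_\Omega e^{4\pi v^2}\le C|\Omega|\qquad\text{if } v\in W^{1,2}_0(\Omega),\ \|\nabla v\|_2\le1 .
\end{equation}
This leads to the problem with critical exponential growth
\begin{equation}\label{main}
-d\Delta u+u=f(u):=u(e^{u^2}-1)\ \text{ in }\Omega\subset\R^2,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega .
\end{equation}
Put $g(t)=f(t)-t$, $G(t)=\int_0^tg$ and
\[
J_d(v)=\int_\Omega\Big(\frac d2|\nabla v|^2-G(v)\Big),\qquad m_d(\Omega)=\inf_{v\in W^{1,2}(\Omega)\setminus\{0\}}\ \max_{t>0}J_d(tv).
\]
A \emph{ground state} is a positive weak solution with $J_d(u)=m_d(\Omega)$. It has the least energy among nontrivial solutions. Our starting point is the work of Chen, Lu and Zhang.

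\medskip
\noindent\textbf{Theorem A.} (\cite{CLZ}) \textit{Let $\Omega\subset\R^2$ be smooth and bounded. For every $d>0$, \eqref{main} has a ground state and $m_d(\Omega)<\pi d$. If $d$ is small, or if $\Omega$ is a disk, a nonconstant ground state has exactly one local maximum point, and it lies on $\partial\Omega$.}
\medskip

We now state our results. A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. A bounded $C^1$ domain is of class $C^{1,\omega}$ if its normal satisfies $|\nu(P)-\nu(P')|\le C\omega(|P-P'|)$.

\begin{theorem}\label{T1}
Let $\int_0^1\omega(t)\frac{dt}t<\infty$ and let $\Omega$ be of class $C^{1,\omega}$. For small $d$, \eqref{main} has a ground state, and every ground state $u_d$ has exactly one local maximum point $P_d$ in $\overline\Omega$. Moreover $P_d\in\partial\Omega$ and $u_d(x)\le Ce^{-c|x-P_d|/\sqrt d}$.
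\end{theorem}

Near the unit disk $D$ no restriction on $d$ is needed. If $\Phi$ maps $D$ conformally onto $\Omega$, then for $|\zeta|=1$ the angle from $\zeta$ to the normal at $\Phi(\zeta)$ is $\arg\Phi'(\zeta)$. We use this angle to measure the distance of $\Omega$ from a disk.

\begin{theorem}\label{T2}
There is $\delta_0>0$ with the following property. Let $\Omega=\Phi(D)$, where $\Phi$ is conformal and $\log\Phi'$ is continuous on $\overline D$. Suppose that the modulus of continuity $\omega_\Phi$ of $\arg\Phi'$ on $\partial D$ satisfies $\int_0^2\omega_\Phi(t)\frac{dt}t\le\delta_0$. Then for every $d>0$, every nonconstant ground state of \eqref{main} has exactly one local maximum point, and it lies on $\partial\Omega$.
\end{theorem}

The Dini condition cannot be weakened in Theorem \ref{T1}, and $C^1$ closeness does not suffice in Theorem \ref{T2}.

\begin{theorem}\label{T3}
Let $\omega$ be any modulus with $\int_0^1\omega(t)\frac{dt}t=\infty$. There are star-shaped $C^{1,\omega}$ domains, arbitrarily close to $D$ in $C^1$, and numbers $d_j\to0$ such that, for $d=d_j$, ground states of \eqref{main} exist and none of them attains its maximum on the boundary. If only one value of $d$ is required, the boundary can be taken real analytic.
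\end{theorem}

The proof uses two scales. A ripple of width $\sqrt d$ fixes the position of the peak and makes it slightly flatter in the normal direction than in the tangential one. A much smaller dent then turns this anisotropy into an interior maximum. The ripple exists because $\log g$ is strictly convex at the height of the limit profile.

Theorem \ref{T3} already disproves the conjecture for \eqref{main}. A different construction puts the peak far from the boundary and covers \eqref{power} as well.

\begin{theorem}\label{T4}
Consider \eqref{main} with $n=2$, or \eqref{power} with $n\ge3$. Given $0<d_1<d_2$, there is a smooth bounded contractible domain $\Omega\subset\R^n$ such that, for all $d\in[d_1,d_2]$, every ground state attains its maximum at exactly one point $P_d$, and
\[
\operatorname{dist}(P_d,\partial\Omega)\ge\frac{\operatorname{diam}\Omega}{10\sqrt n}.
\]
\end{theorem}

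Convexity does not restore the conjecture.

\begin{theorem}\label{T5}
For every $d>0$ there is a smooth bounded uniformly convex domain in which every ground state of \eqref{main} is nonconstant and attains its maximum at two or more points.
\end{theorem}

\begin{remark}
The linear counterpart of the conjecture is the hot spots problem for the first nonconstant Neumann eigenfunction. Interior maxima occur in planar domains with holes \cite{BW}, but not in simply connected smooth \cite{OAI} or Lipschitz \cite{Ba} planar domains. Theorems \ref{T3} and \ref{T4} show that ground states behave differently. Several boundary hot spots in a convex domain were found by Miyamoto \cite{Mi2}. We do not decide whether the maximum points of a nonconstant ground state of \eqref{main} in a convex domain always lie on the boundary.
\end{remark}

Section 2 collects compactness and regularity lemmas. Theorems \ref{T1} and \ref{T2} are proved in Section 3. Sections 4, 5 and 6 contain the proofs of Theorems \ref{T3}, \ref{T4} and \ref{T5}.

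\section{Some necessary lemmas}
Let $c_0=\sqrt{\log 2}$ be the positive zero of $g$, and let $E(t)=\frac12tg(t)-G(t)$. Then $E(t)\ge\frac14tf(t)\geq\frac14t^4$, and $tf(t)/E(t)\to2$ as $t\to\infty$. A positive solution satisfies $\sup u\ge c_0$ and
\begin{equation}\label{energy}
J_d(u)=\max_{t>0}J_d(tu)=\int_\Omega E(u),\qquad \int_\Omega(d|\nabla u|^2+u^2)=\int_\Omega uf(u)\le4J_d(u).
\end{equation}
Constant test functions give $m_d(\Omega)\le E(c_0)|\Omega|$. A ground state minimizes $J_d$ on the Nehari manifold, so it has Morse index one.

We say that $\Omega_j\to\Omega$ \emph{with constant $\Lambda$} if $\partial\Omega$ is covered by finitely many coordinate cylinders with the following properties for large $j$. Outside the cylinders, $\Omega_j$ and $\Omega$ agree. In each cylinder they lie above graphs of $\Lambda$-Lipschitz functions $\varphi_j$ and $\varphi$, and $\varphi_j\to\varphi$ uniformly. If this holds for every $\Lambda>0$, we say that $\Omega_j\to\Omega$ \emph{in $C^1$}.

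Mollifying the signed distance function of a $\Lambda$-Lipschitz domain gives smooth domains which converge to it with constant $\Lambda$ and have the same homotopy type.

\begin{lemma}\label{bound}
Let $\Omega\subset\R^2$, possibly unbounded, be given by a $\Lambda$-Lipschitz graph within distance $r_0$ of each boundary point. Let $u$ be a positive solution of \eqref{main} with $d\ge1$ and $J_d(u)\le\min\{A,\kappa d\}$, where $\kappa<\pi(1+\Lambda)^{-2}$. Then $\|u\|_{C^\alpha(\overline\Omega)}\le C$, where $\alpha$ and $C$ depend only on $\Lambda,r_0,A,\kappa$.
\end{lemma}
\begin{proof}
Fix $\kappa'$ with $2\kappa<\kappa'<2\pi(1+\Lambda)^{-2}$ and let $v=(u-T)^+$. For large $T$, testing with $v$ and using \eqref{energy} gives
\[
\int|\nabla v|^2\le\frac1d\int_{\{u>T\}}uf(u)\le\kappa',\qquad \int v^2\le\frac{4A}{T^2}.
\]
Flatten the boundary by a shear and reflect evenly. This multiplies the Dirichlet integral by at most $2(1+\Lambda)^2$. For large $T$, the product of $v$ and a fixed cut-off function therefore has Dirichlet integral at most $4\pi/q^2$, for some $q>1$. The same is true in the interior. By \eqref{TM}, $f(u)$ is locally bounded in $L^q$. The De Giorgi-Nash-Moser estimates \cite[Chapter 8]{GT} finish the proof.
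\end{proof}

When $d<1$ we apply this lemma in $\Omega/\sqrt d$.

\begin{lemma}\label{stable}
Let $\Omega_j\to\Omega$ with constant $\Lambda$, let $d_j\to d\in(0,\infty)$, and assume $m_d(\Omega)<\pi d(1+\Lambda)^{-2}$. Then ground states exist in $\Omega$, and in $\Omega_j$ for large $j$. Any sequence of ground states for $(\Omega_j,d_j)$ has a subsequence which converges to a ground state for $(\Omega,d)$, uniformly (after H\"older extension) and in $C^2_{loc}(\Omega)$.
\end{lemma}
\begin{proof}
Test functions in $C_c^\infty(\R^2)$ give $\limsup m_{d_j}(\Omega_j)\le m_d(\Omega)$. By Lemma \ref{bound}, a subsequence of ground states converges as stated to a solution $u\geq0$. It satisfies $\max u\ge c_0$, so it is positive, and $\int E(u)\le m_d(\Omega)$. Hence it is a ground state. Existence follows by applying this argument to smooth approximations and using Theorem A.
\end{proof}

Let $I$ denote $J_1$ on $\R^2$, and put $m_\infty=m_1(\R^2)$. Since $G(t)>t^4/4-t^2/2$ for $t\ne0$, the test function $e^{-|x|^2/2}$ gives $m_\infty<2\pi$. By \cite{GNN}, a positive solution $w\in W^{1,2}(\R^2)$ of $-\Delta w=g(w)$ is radial about some point, with $w'<0$ for $r>0$. Also $w''(0)=-g(w(0))/2<0$.

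Let $\W$ be the set of these solutions which are centered at $0$ and have $I(w)=m_\infty$. Lemma \ref{bound} in a half-plane bounds them uniformly, and $\pi r^2w(r)^2\le4m_\infty$. By comparison they decay exponentially with their derivatives, uniformly over $\W$. Thus $\W$ is compact. By a recent result \cite{CZZ}, $\W$ has just one element, but we will not need this.

Put $L_w=-\Delta-g'(w)$. The function $-w'>0$ solves the radial equation for $L_w$ in the first angular mode. Separation of variables therefore gives the standard fact that, in coordinates $(x,y)$,
\begin{equation}\label{kernel}
\text{a bounded solution of $L_w\phi=0$ which is odd in $x$ is a multiple of $w_x$.}
\end{equation}

The next lemma is the blow-up analysis of \cite{NT1,CLZ}, adapted to varying $C^1$ domains.

\begin{lemma}\label{spike}
Let $\Omega_j\to\Omega$ in $C^1$ and $d_j\to0$. Then $m_{d_j}(\Omega_j)/d_j\to m_\infty/2<\pi$, and ground states $u_j$ exist for large $j$. Along a subsequence there are $P_j\in\partial\Omega_j$ and $w\in\W$ such that
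\[
\sup_{\Omega_j}\Big|u_j-w\Big(\frac{\cdot-P_j}{\sqrt{d_j}}\Big)\Big|\to0,\qquad u_j(x)\le Ce^{-c|x-P_j|/\sqrt{d_j}} .
\]
\end{lemma}
\begin{proof}
By symmetrization, $m_\infty$ can be computed with radial functions in $C_c^\infty$. Centering them at a boundary point gives $\limsup m_{d_j}(\Omega_j)/d_j\le m_\infty/2$. So Lemmas \ref{bound} and \ref{stable} apply. Dilate so that $d=1$.

Suppose that $u_j(x_j)$ stays away from zero. A subsequence of $u_j(x_j+\cdot)$ converges locally uniformly to a positive $W^{1,2}$ solution, either in the plane or in a half-plane with the Neumann condition. Its energy is at least $m_\infty$ in the first case and, by reflection, at least $m_\infty/2$ in the second. Since $E\ge0$, only the second case occurs, with equality. The reflected limit is then a translate of some $w\in\W$, centered on the boundary line.

The same energy count excludes two such sequences whose distance tends to infinity. This proves the uniform convergence. In particular $g(u_j)\le-u_j/2$ outside a ball of fixed radius about $P_j$. Testing with $e^{|x-P_j|}u_j$ gives $\int e^{|x-P_j|}u_j^2\le C$. The H\"older bound turns this into pointwise exponential decay.
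\end{proof}

To count maximum points we need $C^2$ convergence. In a Dini-smooth domain the conformal factor need not be Dini continuous, so we use mean oscillations, as in \cite{DK}. Call a sequence $F_j$ \emph{uniformly Dini in mean} if the mean oscillation of $F_j$ on disks of radius $r$ is at most $o_j(r)$, where $o_j$ is nondecreasing and $\sup_j\int_0^ro_j(t)\frac{dt}t\to0$ as $r\to0$.

\begin{lemma}\label{C2}
(i) If $v_j\to v$ uniformly and $\Delta v_j$ is bounded and uniformly Dini in mean, then $v_j\to v$ in $C^2_{loc}$.

(ii) Let $H$ be holomorphic in $D$ and continuous on $\overline D$. Let $\omega$ be the modulus of continuity of $\Im H$ on $\partial D$, and put $\tilde\omega(r)=r\int_r^\infty\omega(t)t^{-2}dt$. Then $|H'(\zeta)|\le C\tilde\omega(y)/y$, where $y=1-|\zeta|$. The extension of $H$ by $H(\zeta)=H(1/\bar\zeta)$ has mean oscillation at most $C\tilde\omega(Cr)$ on small disks of radius $r$. Moreover
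\[
\int_0^1\tilde\omega(r)\frac{dr}r\le\int_0^1\omega(t)\frac{dt}t+\sup\omega .
\]
\end{lemma}
\begin{proof}
(i) Let $\varrho_r$ be radial mollifiers. There is $K\in C_c^\infty(D)$ with $\Delta K=\varrho_{1/2}-\varrho_1$. Then $v_j*\varrho_{r/2}-v_j*\varrho_r=K(\cdot/r)*\Delta v_j$. Since $\int D^2K=0$, the Hessian of this function is at most $Co_j(r)$. Summing over dyadic radii gives $|D^2(v_j-v_j*\varrho_r)|\le C\int_0^{2r}o_j\frac{dt}t$. For fixed $r$, $v_j*\varrho_r$ converges smoothly, and (i) follows.

(ii) The bound on $H'$ follows by differentiating the Schwarz integral. Note that $\tilde\omega$ increases and $\tilde\omega(r)/r$ decreases. This gives the oscillation bound on disks at distance at least $r$ from $\partial D$. On the other disks, integration of $H'$ shows that $H$ differs from a constant by at most $C\tilde\omega(Cr)(1+|\log(r/|y|)|)$, and the last factor has bounded mean. The final inequality is Fubini's theorem.
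\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}
\emph{Proof of Theorem \ref{T1}.} It suffices to prove the conclusion along a subsequence of any sequence of ground states $u_j$ with $d_j\to0$. Take $P_j$ and $w$ from Lemma \ref{spike}, with $P_j\to P$. The boundary curve through $P$ bounds a Jordan domain in the Riemann sphere which contains $\Omega$. Let $\Phi$ map the upper half-plane $\HH$ conformally onto that domain, with $\Phi(0)=P$.

The derivative of a conformal map of $D$ onto a Dini-smooth Jordan domain extends continuously and without zeros to $\overline D$ \cite[Theorem 3.5]{Po}. Its argument is therefore Dini continuous on the circle. Up to M\"obius maps, Lemma \ref{C2}(ii) thus applies to $\log\Phi'$ near $0$.

Write $P_j=\Phi(x_j)$, and put $\tau_j=\sqrt{d_j}/|\Phi'(x_j)|$ and $v_j(z)=u_j(\Phi(x_j+\tau_jz))$. After even reflection,
\[
-\Delta v_j=a_jg(v_j),\qquad a_j(z)=\frac{|\Phi'(x_j+\tau_jz)|^2}{|\Phi'(x_j)|^2}\quad(z\in\HH),
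\]
and $v_j\to w$ locally uniformly. The $v_j$ are bounded in $C^1_{loc}$, so the right sides are locally uniformly Dini in mean. By Lemma \ref{C2}(i), $v_j\to w$ in $C^2_{loc}(\R^2)$.

The only critical point of $w$ is a nondegenerate maximum. So in any fixed disk about $0$, $v_j$ has exactly one critical point for large $j$. By symmetry it lies on the real axis. Finally, the maximum principle shows that $u_j\ge c_0$ at every local maximum point; at the boundary one first reflects in a conformal chart. By Lemma \ref{spike}, all such points are within $O(\sqrt{d_j})$ of $P_j$. The theorem follows. \qed

\medskip
For Theorem \ref{T2} we need nondegeneracy of the critical points in the disk. The use of rotations about a critical point in the next proof is due to Miyamoto \cite{Mi1}.

\begin{lemma}\label{disk}
Let $\gamma$ be smooth, and let $v$ be a nonconstant smooth Neumann solution of $-\Delta v=\gamma(v)$ in $D$ with Morse index at most one. Then $v$ has exactly two critical points in $\overline D$. Both lie on $\partial D$ and are nondegenerate.
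\end{lemma}
\begin{proof}
Let $Q$ be the quadratic form of $L=-\Delta-\gamma'(v)$. Let $h$ be the trace of the angular derivative $v_\theta$. Integration by parts gives
\[
Q(v_x)+Q(v_y)=-\int_{\partial D}h^2 .
\]
If $h\equiv0$, then $v_x$ and $v_y$ are linearly independent Dirichlet null functions of $L$. The second Neumann eigenvalue is strictly smaller than the second Dirichlet one, so it would be negative. Thus $h\not\equiv0$, and $Q<0$ on $v_x$ or $v_y$. Both are $Q$-orthogonal to $W^{1,2}_0$, so $Q\ge0$ on $W^{1,2}_0$. Consequently:

\smallskip
(N) \emph{If $L\phi=0$ and $\phi\not\equiv0$ on $\partial D$, each nodal domain of $\phi$ reaches an arc of $\partial D$ on which $\phi\ne0$.}
\smallskip

The function $v_\theta$ is a sign-changing Neumann null function, hence a second eigenfunction. By Courant's theorem its positive and negative sets are connected.

At a zero in $\overline D$ where $\nabla v_\theta$ also vanishes, there would be three consecutive sectors in $D$ with alternating signs. Joining the outer two through their nodal domain would cut the middle one off from $\partial D$, contrary to (N). So the zeros of $h$ are simple. By the Jordan curve theorem there are exactly two of them.

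Let $p\in\overline D$ be a critical point of $v$ and let $R=(x-p_1)v_y-(y-p_2)v_x$. Then $LR=0$, and $R=(1-p\cdot\nu)h$ on $\partial D$. By (N), the positive and negative sets of $R$ are connected. Since $R$ and $\nabla R$ vanish at $p$, the sector argument excludes $p\in D$.

Hence $p$ is one of the two zeros of $h$. Take Cartesian coordinates $(s,t)$ at $p$, along the counterclockwise tangent and the inner normal. Then $v_{st}(p)=0$ and $v_{ss}(p)=h'(p)\neq0$. If $v_{tt}(p)=0$, then $R=-v_{ss}(p)st+O(|s|^3+|t|^3)$, whereas on $\partial D$ near $p$ it has the sign of $v_{ss}(p)s$. So $R$ takes four alternating signs around $p$. This is impossible when both sign sets are connected.
\end{proof}

\emph{Proof of Theorem \ref{T2}.} Suppose there are counterexamples $(\Phi_j,d_j,u_j)$ whose Dini integrals tend to zero. Normalize $\Phi_j(0)=0$ and $\Phi_j'(0)=1$. By Lemma \ref{C2}(ii), $\log\Phi_j'\to0$ uniformly, so $\Omega_j\to D$ in $C^1$, and the weights $\rho_j=|\Phi_j'|^2$ are uniformly Dini in mean. The functions $v_j=u_j\circ\Phi_j$ are Neumann solutions of $-d_j\Delta v_j=\rho_jg(v_j)$ in $D$. We may assume $d_j\to d\in[0,\infty]$.

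If $d=0$, the proof of Theorem \ref{T1} applies with the charts $\Phi_j$ and gives a contradiction.

If $d=\infty$, the $v_j$ are bounded by Lemma \ref{bound}. Test with $v_j$ minus its $\rho_j$-mean. Poincar\'e's inequality shows that $v_j$ is constant for large $j$, a contradiction.

Let $0<d<\infty$. By Theorem A and Lemma \ref{stable}, we may assume that $v_j$ converges uniformly to a ground state $v$ in $D$. If $v$ is nonconstant, put $\phi_j=v_j$. If $v\equiv c_0$, put $\phi_j=(v_j-c_0)/\|v_j-c_0\|_\infty$. Reflect $\phi_j$ across $\partial D$. By elliptic estimates and Lemma \ref{C2}, a subsequence converges in $C^2$ near $\overline D$ to some $\phi$.

In the second case $\phi\ne0$ solves $-d\Delta\phi=g'(c_0)\phi$. It is nonconstant, and its linearized operator is that of the ground state $c_0$. So Lemma \ref{disk} applies to $\phi$ in both cases. For large $j$, $\phi_j$ has exactly two critical points near $\overline D$, a nondegenerate maximum and a nondegenerate minimum. The reflection fixes both, so they lie on $\partial D$. This is again a contradiction. \qed

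\section{The proof of Theorem \ref{T3}}
We write $z=x+iy=re^{i\theta}$ and let $\mathcal Q$ be the first quadrant. We start with the property of the limit profile on which the construction rests. The convexity of $g'/g$ and the flux identities below also appear in \cite{CZZ}.

\begin{lemma}\label{height}
If $w\in\W$, then $gg''-g'^2>0$ at $w(0)$.
\end{lemma}
\begin{proof}
Let $\ell=g'/g$ on $(c_0,\infty)$. With $s=t^2$,
\[
\ell(t)=\frac1t+\frac{2te^s}{e^s-2},\qquad \ell'(t)=2-\frac1s-\frac{(8s-4)e^s+8}{(e^s-2)^2}.
\]
In the last fraction, the logarithmic $s$-derivative of the denominator exceeds $2$. That of the numerator is less than $2$, because $(12-8s)e^s<16$. So $\ell'$ increases. Evaluation gives
\[
\ell'(1.6)<0<\ell'(1.65)<0.04,\qquad \ell(1.65)>4.405 .
\]
Hence $\ell\ge2k$ with $k=2.2$, and it suffices to prove $w(0)>t_1:=1.65$.

Suppose $w(0)\le t_1$. Put $\mu=-rw'$ and $Y=r^2g(w)$, so that $r\mu'=Y$. While $w>c_0$ we have $Y'=(2-\ell\mu)\mu'$, and therefore $Y\le2\mu-k\mu^2$. In the variable $t=w$ this gives $-d\mu/dt=Y/\mu\le2-k\mu$. Once $w<c_0$, $\mu$ decreases in $r$. Thus
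\[
\mu\le\tfrac2k\big(1-e^{-k(t_1-t)}\big)\quad(t\ge c_0),\qquad \mu\le\mu|_{t=c_0}<\tfrac2{2.6}\quad(t\le c_0).
\]
We also have $d\log r^2/dt=-2/\mu$ and $\int_0^{w(0)}r^2g(t)\,dt=\int_0^\infty\mu\mu'\,dr=0$. Comparing $r^2$ with its value at $t=c_0$, we obtain
\[
\int_0^{c_0}e^{2.6(c_0-t)}|g(t)|\,dt\le\int_{c_0}^{t_1}\frac{e^{k(t_1-t)}-1}{e^{k(t_1-c_0)}-1}\,g(t)\,dt .
\]
Both sides are computed from the power series of $e^{x^2}$ and the formula
\[
\int e^{-at}g(t)\,dt=\tfrac12e^{t^2-at}+\tfrac{2(at+1)}{a^2}e^{-at}+\tfrac a2e^{-a^2/4}\int e^{(t-a/2)^2}dt .
\]
The left side exceeds $0.57$ and the right side is less than $0.56$; the rounded values are $0.575$ and $0.552$. This is a contradiction.
\end{proof}

For $w\in\W$, let $\psi(r)$ be the solution of $\psi''+\psi'/r-4\psi/r^2+g'(w)\psi=0$ which decays at infinity. By \eqref{kernel} it is singular at $0$, and we normalize it by $r^2\psi\to1$. For a bounded harmonic function $\sigma$, smooth on $\overline\HH$ and even in $x$, define
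\[
M_w(\xi)=\int_\HH\sigma\,G(w(z-\xi))\quad(\xi\in\R),\qquad
\beta_w=\frac1\pi\int_{\mathcal Q}\sigma_\theta\,g(w)\,\psi\sin2\theta .
\]
The first quantity will locate the peak, and the second will measure its anisotropy.

\begin{lemma}\label{ripple}
There is a function $\Sigma$, holomorphic near $\overline\HH\cup\{\infty\}$, with $\Sigma(\infty)=0$ and $\Sigma(-\bar z)=\overline{\Sigma(z)}$, such that for $\sigma=\Re\Sigma$ and all $w\in\W$,
\[
M_w(0)>\max\{0,M_w(\xi)\}\quad(\xi\neq0),\qquad M_w''(0)<0,\qquad \beta_w>0 .
\]
\end{lemma}
\begin{proof}
We take $T$ large, then $t$ small, and set
\[
\Sigma(z)=\log\frac{z+iT}{z+i}-t^{-5}\Big(1-\frac{iz}t\Big)^{-6}.
\]
All estimates below are uniform over the compact set $\W$.

The function $P=\frac12w'^2+G(w)$ satisfies $P'=-w'^2/r$, so $P>0$, and $(r^2P)'=2rG(w)$. Hence $K(r)=\frac12\int_r^\infty sP(s)\,ds$ is positive, strictly decreasing and exponentially decaying, and $-\Delta K=G(w)$.

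Regard $K$ as an even function on $\R$, and put $p_t(x)=t/(x^2+t^2)$. Note that $(1-iz/t)^{-6}=\frac{t^6}{120}\partial_x^6\log(z+it)$. Green's formula gives
\[
M_w=-K*\sigma_y(\cdot,0)=K*p_1-K*p_T+\tfrac t{120}K^{(6)}*p_t .
\]
The function $K*p_1$ is positive, even and strictly decreasing in $|\xi|$. Its second derivative at $0$ is $-\int K'p_1'<0$. The other two terms are $O(1/T)$ and $O(t)$ in $C^2(\R)$. This proves the claims about $M_w$.

The contribution of $\Re(1-iz/t)^{-6}$ to $\pi\beta_w$ is, after an integration by parts in $\theta$,
\begin{equation}\label{contr}
\int_0^\infty S(r/t)\,g(w)\,\psi\,r\,dr,\qquad S(r)=\int_{-\pi/2}^{\pi/2}\frac{\cos2\vartheta}{(1+re^{i\vartheta})^6}\,d\vartheta .
\end{equation}
Here $S=O(r)$ at $0$ and $S=O(r^{-6})$ at infinity. Euler's beta integral for $0<s<6$, followed by analytic continuation, gives
\[
\hat S(s):=\int_0^\infty S(r)r^{s-1}dr=\frac{\Gamma(s)\Gamma(6-s)}{120}\cdot\frac{2s\sin(\pi s/2)}{4-s^2}\qquad(-1<s<6).
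\]
So $\hat S(0)=\hat S(4)=0$ and $\hat S'(4)=-\pi/60$.

Let $g_0,g_1,g_2$ be the values of $g,g',g''$ at $w(0)$. Since $w=w(0)-g_0r^2/4+O(r^4)$, the Frobenius expansion of $\psi$ is
\[
\psi=r^{-2}+\tfrac14g_1+\kappa r^2\log r+Ar^2+O(r^3),\qquad \kappa=\tfrac1{16}(g_0g_2-g_1^2),
\]
for some constant $A$. By Lemma \ref{height}, $\kappa>0$. The constant term cancels in the product with $g(w)=g_0-\frac14g_0g_1r^2+\cdots$. Thus
\[
g(w)\psi=g_0r^{-2}+g_0\kappa r^2\log r+A'r^2+O(r^3)\qquad(0<r<\infty).
\]
Therefore \eqref{contr} equals $-\frac\pi{60}g_0\kappa t^4+O(t^5)$. It follows that $\beta_w=g_0\kappa/(60t)+O(1)$, which is positive for small $t$.
\end{proof}

We now construct the domains. Call $\Phi(\zeta)=\int_0^\zeta e^H$ \emph{admissible} if $H$ is holomorphic near $\overline D$, $H(\bar\zeta)=\overline{H(\zeta)}$, and $|\Im H|<1/2$ on $\overline D$. Integration along chords shows that $\Phi$ is injective on $\overline D$ and that $|\arg(\zeta\Phi'/\Phi)|<1$. So $\Phi(D)$ is star-shaped with analytic boundary. We identify $\HH$ with $D$ through $\zeta=(i-z)/(i+z)$ and put $\rho(z)=|d\Phi/dz|^2$.

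Let $q(z)=1-z^2/(z+i)^2$. For small $\tau,\eta>0$, the dent is given by
\[
N(z)=-\eta\int_\delta^1\omega(s)\,q(z/s)\,\frac{ds}s,\qquad\text{with $\delta\in(0,1)$ chosen so that } e^{2N(0)}=\tau .
\]
Such a $\delta$ exists for every $\eta$ because the Dini integral diverges. On $\overline\HH$ we have
\[
\Re q\ge0,\qquad |q|\le\min\{2,C/r\},\qquad |\Im q|+|zq'|\le C\min\{r^2,1/r\}.
\]
Together with the concavity of $\omega$, this gives
\begin{equation}\label{N1}
\begin{gathered}
\Re N\le0,\qquad |N|\le\min\big\{|\log\tau|,\ C\eta(1+\log^+\tfrac1r)\big\},\\
|\Im N|+|zN'|\le C\eta\min\{\omega(r),1/r\}.
\end{gathered}
\end{equation}
In particular $\Im N$ has modulus of continuity at most $C\eta\omega$ on $\partial D$. Moreover $\partial_\theta\Re N=-\Im(zN')$, and integration by parts gives
\[
zN'=\eta\Big(\omega(1)q(z)-\omega(\delta)q(z/\delta)-\int_\delta^1q(z/s)\,d\omega(s)\Big).
\]
Hence
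\begin{equation}\label{N2}
\int_0^\infty\sup_\theta|\partial_\theta\Re N|\,\frac{dr}r\le C\eta .
\end{equation}

Put $\e=\sqrt\tau$. Let $\Phi_\tau$ and $\Phi_{\tau,\eta}$ be the admissible maps obtained by replacing $H$ with
\[
H+\tfrac\e2\Sigma(z/\tau)\qquad\text{and}\qquad H+\tfrac\e2\Sigma(z/\tau)+N(z),
\]
respectively. For fixed $\tau$, \eqref{N1} shows that $\Phi_{\tau,\eta}\to\Phi_\tau$ uniformly as $\eta\to0$. Choose $\eta_\tau\le\tau^3$ so that $|\Phi_{\tau,\eta}-\Phi_\tau|\le\tau^2$ whenever $\eta\le\eta_\tau$.

\begin{proposition}\label{dent}
Let $\Phi$ be admissible, $\tau$ small, $0<\eta\le\eta_\tau$ and $d=\rho(0)\tau^2$. In $\Phi_{\tau,\eta}(D)$ we have $m_d<\pi d$, and no ground state attains its maximum on the boundary.
\end{proposition}
\begin{proof}
Consider any sequence $\tau\to0$ with $\eta\le\eta_\tau$ and ground states $u$, and pass to subsequences freely. The domains converge to $\Phi(D)$ in $C^1$, so Lemma \ref{spike} applies. Note also that $\Phi_\tau'\to\Phi'$ uniformly on $\overline D$.

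The function $v(z)=u(\Phi_{\tau,\eta}(\tau z))$ is a Neumann solution in $\HH$ of
\[
-\Delta v=a\,g(v),\qquad a=e^{\e\sigma+b},\qquad b(z)=\log\frac{\rho(\tau z)}{\rho(0)}+2\Re N(\tau z).
\]
Its energy is $\mathcal J(v):=\int_\HH(\frac12|\nabla v|^2-aG(v))=m_d/d$. The weight $a$ is even in $x$ and tends to $1$ locally uniformly away from $0$. By \eqref{N1},
\begin{equation}\label{ab}
a\le C(1+\tau r)^{-4},\qquad a(0)\le C\tau,\qquad |\nabla b|\le\frac{C\tau}{1+\tau r}+\frac{C\eta}r .
\end{equation}

\emph{Step 1. The peak is at the origin.} We compare energies in the manner of del Pino and Felmer \cite{dPF}. Let $w$ be the profile from Lemma \ref{spike}, and let $\zeta_*\in\partial D$ be the preimage of its center. Let $I_+$ be $J_1$ on $\HH$, and let $\chi$ cut off between the radii $1/\tau$ and $2/\tau$. By \eqref{N1}, for each $c>0$,
\begin{equation}\label{aexp}
\int_{\HH\cap\{r<2/\tau\}}|a-1-\e\sigma|\,e^{-cr}=O(\tau)=o(\e).
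\end{equation}
The maximum point of $s\mapsto\mathcal J(s\chi w)$ tends to $1$. Hence
\begin{equation}\label{upper}
m_d/d\le\tfrac12m_\infty-\e M_w(0)+o(\e).
\end{equation}

Suppose first that $|\zeta_*-1|=O(\tau)$. Then $v\to w(\cdot-\xi)$ for some $\xi\in\R$, and
\begin{equation}\label{decay}
v\le C\exp(-c\min\{r,1/\tau\}).
\end{equation}
Since $\int|\nabla v|^2=\int a\,g(v)v\to\int_\HH|\nabla w|^2$, the maximum point $s$ of $s\mapsto I_+(s\chi v)$ tends to $1$. The cut-off errors are exponentially small. So, by \eqref{energy} and \eqref{aexp},
\[
\tfrac12m_\infty\le I_+(s\chi v)\le\mathcal J(sv)+\int_\HH(a-1)G(s\chi v)+o(\e)\le m_d/d+\e M_w(\xi)+o(\e).
\]
By \eqref{upper} and Lemma \ref{ripple}, $\xi=0$.

If instead $|\zeta_*-1|/\tau\to\infty$, repeat this computation in the half-plane coordinate centered at $\zeta_*$, scaled so that the weight coming from $\Phi$ is $1$ at the origin. Estimate \eqref{aexp} persists, because $\|N\|_{L^1(D)}\le C\tau^3$. In this coordinate $\sigma$ is bounded and tends to zero pointwise. We get $\frac12m_\infty\le m_d/d+o(\e)$, which contradicts \eqref{upper}.

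Thus $v\to w$ and \eqref{decay} holds. Fix $R_0$ such that $g'\le-\frac12$ between $0$ and $\sup_{r\ge R_0}v$.

\emph{Step 2. The function $v$ is even in $x$.} Otherwise let $v^*(z)=v(-\bar z)$ and $\phi=(v-v^*)/\|v-v^*\|_\infty$. By the maximum principle, applied in $\overline D$, $|\phi|$ attains its maximum in $\{r\le R_0\}$. By \eqref{kernel}, $\phi\to\lambda w_x$ locally uniformly, with $\lambda\ne0$.

Horizontal translations are conformal automorphisms of $\HH$ and are smooth on $\overline D$. Stationarity of $\mathcal J$ under them gives $\int a_xG(v)=0$, and likewise for $v^*$. Hence
\[
\int_\HH a\Big(\sigma_x+\frac{b_x}\e\Big)\frac{G(v)-G(v^*)}{v-v^*}\,\phi=0 .
\]
By \eqref{ab} and \eqref{decay} we may pass to the limit. This gives
\[
0=\lambda\int_\HH\sigma_x\,g(w)w_x=-\lambda M_w''(0),
\]
contrary to Lemma \ref{ripple}.

\emph{Step 3. The angular derivative.} The function $Z=v_\theta/\e$ vanishes on $\partial\mathcal Q$ and at infinity, and
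\[
-\Delta Z=a\,g'(v)Z+a\,g(v)(\sigma_\theta+b_\theta/\e).
\]
By \eqref{ab} and \eqref{decay}, $g(v)(\sigma_\theta+b_\theta/\e)$ is uniformly bounded. The maximum principle gives $\|Z\|_\infty\le C+\sup_{r\le R_0}|Z|$. If $\|Z\|_\infty\to\infty$, then $Z/\|Z\|_\infty$ converges to a nonzero bounded null function of $L_w$ which is odd in both variables. This contradicts \eqref{kernel}.

So $Z$ is bounded, and it converges in $C^1_{loc}(\overline{\mathcal Q})$ to a bounded solution of
\[
L_wZ_0=\sigma_\theta\,g(w)\ \text{ in }\mathcal Q,\qquad Z_0=0\ \text{ on }\partial\mathcal Q .
\]
Since $\Delta Z_0=O(r)$, we have $Z_0=\beta r^2\sin2\theta+O(r^{5/2})$ for some $\beta$, with the corresponding gradient estimate. Green's formula with $\psi\sin2\theta$, outside a shrinking disk about $0$, gives $\beta=\beta_w$.

We need this expansion uniformly for $Z$. The Green function of $\mathcal Q$ is
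\[
\frac1{2\pi}\log\frac{|z^2-\bar z_1^2|}{|z^2-z_1^2|},
\]
and its integral over $\arg z_1$ is at most $C|z|^2/|z_1|^2$. A harmonic function which vanishes on both axes is $O(r^2)$. Hence, for $r\le1$,
\[
\frac{|Z-Z_0|}{r^2}\le C\sup_{|z|\le2}|Z-Z_0|+C\int_0^2\sup_{|z|=s}|\Delta(Z-Z_0)|\,\frac{ds}s .
\]
By \eqref{N2}, the term containing $b_\theta/\e$ contributes $O(\tau/\e)$ to the integral. The rest of $\Delta(Z-Z_0)$ is $O(s)$ and tends to zero for each $s>0$. So the right side tends to zero.

\emph{Step 4. Conclusion.} Integrate $v_\theta=\e Z$ over $0<\theta<\pi/2$. There is $r_0>0$ such that, for small $\tau$,
\begin{equation}\label{aniso}
v(ir)-v(\pm r)\ge\tfrac12\e\beta_wr^2\qquad(0<r\le r_0).
\end{equation}
The maximum points of $v$ tend to $0$. By \eqref{aniso}, the only boundary point which could be one of them is $0$ itself. But \eqref{aniso} gives $v_{yy}(0)-v_{xx}(0)\ge\e\beta_w$, while $\Delta v(0)=-a(0)g(v(0))\ge-C\e^2$. Hence $v_{yy}(0)>0$. Since $v_y(0)=0$, the origin is not a maximum point.
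\end{proof}

\emph{Proof of Theorem \ref{T3}.} Proposition \ref{dent} with $\Phi=\mathrm{id}$ gives the last assertion. For the first we iterate, keeping control of the normal $\nu_\Phi=\zeta e^{i\Im H}$ through
\[
[\Phi]=\sup_{\zeta\ne\zeta'\in\partial D}\frac{|\nu_\Phi(\zeta)-\nu_\Phi(\zeta')|}{\omega(|\Phi(\zeta)-\Phi(\zeta')|)} .
\]
Since the Dini integral diverges, $\omega(\tau)/\sqrt\tau\to\infty$ along some sequence $\tau\to0$. By concavity, $t/\omega(t)\to0$ as $t\to0$.

Suppose that admissible maps $\Psi_k$ converge uniformly to an admissible $\Psi$, and that $\Psi_k'=\Psi'e^{H_k}$, where $H_k$ is uniformly bounded and $\Im H_k$ has modulus $o(1)\omega$ on $\partial D$. Then
\begin{equation}\label{norm}
\limsup[\Psi_k]\le[\Psi].
\end{equation}
Indeed, $|\Psi_k(\zeta)-\Psi_k(\zeta')|\ge c|\zeta-\zeta'|$, so pairs at distance at most $t$ contribute at most $Ct/\omega(t)+o(1)$. On the other pairs the quotients converge uniformly.

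On $\partial D$, the function $\e\Sigma(z/\tau)$ is $O(\e)$ and has Lipschitz constant $O(\e/\tau)$. Its modulus is therefore at most $C\e\,\omega/\omega(\tau)$. So \eqref{norm} applies to $\Phi_\tau\to\Phi$ along the above sequence. By \eqref{N1} it also applies to $\Phi_{\tau,\eta}\to\Phi_\tau$ for fixed $\tau$. Choosing first $\tau$ and then $\eta$, we can make
\[
d,\qquad \|\Phi_{\tau,\eta}-\Phi\|_\infty,\qquad \|\nu_{\Phi_{\tau,\eta}}-\nu_\Phi\|_\infty,\qquad ([\Phi_{\tau,\eta}]-[\Phi])^+
\]
as small as we please. By Lemma \ref{stable}, for this fixed $d$ the existence of ground states and the conclusion of Proposition \ref{dent} persist under all sufficiently small uniform changes of the map and its normal.

Starting from the identity, we obtain admissible maps $\Phi^{(j)}$ and numbers $d_j\to0$. We choose the increments summable, and so small that the sum of all increments after the $j$th is within the tolerance for $d_j$. Then the maps and their normals converge uniformly, and $[\Phi^{(j)}]$ stays bounded.

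The limit map is close to the identity, and the argument of its derivative is at most $1/2$ in absolute value. So it is injective on $\overline D$ and has star-shaped image. Secant directions of short arcs lie between their tangent directions, and this passes to the limit. Hence the limit boundary is a $C^1$ curve whose normal is the limit of the normals. It is of class $C^{1,\omega}$ and has the required property for every $d_j$. \qed

\section{The proof of Theorem \ref{T4}}
We join a small room to larger rooms by narrow openings, as in the dumbbell domains of Matano \cite{Ma}. The ground state fills the small room and is drained at its corners. For \eqref{power} we use the same notation, with $f(t)=|t|^{p-1}t$ and $c_0=1$; then \eqref{energy} holds with $4$ replaced by a constant depending on $p$. Let
\[
Q=(-1,1)^n,\qquad Q_\sigma=\{x:1-\e<\sigma_ix_i<4-\e\text{ for all }i\},\qquad \Omega_\e=Q\cup\bigcup_{\sigma\in\{\pm1\}^n}Q_\sigma .
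\]
This domain is contractible. Near each boundary point it is invariant under the small translations in some orthant. So it is Lipschitz with constant $\sqrt{n-1}$, whatever $\e$ is. Put $\lambda=|\log\e|^{1/2}$. We consider any sequence $\e\to0$, with $d\in[\lambda d_1,\lambda d_2]$.

\emph{Step 1. Bounds.} For each of the $2^n+1$ cubes $K$, let $\chi_K$ vanish outside $K$ and within distance $n\e$ of the vertices $\sigma$. Let it equal $1$ in $K$ beyond distance $\sqrt\e$ from them, and interpolate logarithmically. Then $d\int|\nabla\chi_K|^2\le Cd/|\log\e|\to0$. Testing with $\chi_Q$ gives
\begin{equation}\label{room}
m_d(\Omega_\e)\le E(c_0)|Q|+o(1).
\end{equation}

For $n=2$, Lemma \ref{stable} applies because $m_d/d\to0$. For $n\ge3$ we have $(p-1)n/2\le p+1$, so solutions of bounded energy satisfy $\|u^{p-1}/d\|_{n/2}=O(1/d)$. Once this norm is below a constant depending only on $n$ and $p$, the Brezis-Kato iteration \cite{BK} bounds $u^p$ in $L^n_{loc}$ in the flattened charts. This replaces \eqref{TM} in Lemma \ref{bound}, so the conclusion of Lemma \ref{stable} holds in this case too. In particular $\Omega_\e$ has a ground state $u$.

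We have $d\|\nabla u\|_2^2+\|u\|_2^2\le C$. Since $\Omega_\e$ is a union of $2^n+1$ cubes of fixed sizes, the Sobolev and Trudinger inequalities hold on it uniformly in $\e$. Trudinger's inequality for $n=2$, or the Brezis-Kato iteration for $n\geq3$, bounds $f(u)/u$ in $L^n$. Moser iteration then gives $u\le C$, uniformly in $\e$.

\emph{Step 2. The limit and its symmetry.} On each cube $K$, a subsequence of $u$ converges in $L^2$ to a constant $u_K$. Testing with $\chi_K$ gives $g(u_K)=0$. Since $|Q_\sigma|>|Q|$, \eqref{room} forces $u_{Q_\sigma}=0$. The Sobolev inequality and \eqref{energy} keep $\|u\|_{W^{1,2}}$ away from zero, so $u_Q=c_0$.

Suppose that $u\ne\tilde u$ are ground states, and let $\phi=(u-\tilde u)/\|u-\tilde u\|_2$. Then $d\|\nabla\phi\|_2^2\le C$, so $\phi$ tends to a constant $\phi_K$ on each cube. Testing with $\chi_K$ gives $g'(u_K)\phi_K=0$. As $g'(0)$ and $g'(c_0)$ are nonzero, this contradicts $\|\phi\|_2=1$. So $u$ is unique, and hence even in each variable.

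It follows that $u|_Q$ solves the equation on the torus $\mathbb T=\R^n/2\mathbb Z^n$, outside a cube of side $2\e$ about $x_*=(1,\dots,1)$. In particular $u|_Q\to c_0$ locally uniformly on $\mathbb T\setminus\{x_*\}$.

\emph{Step 3. The next term.} Let $M=\max u$. As $u$ is nonconstant and $\int g(u)=0$, we have $M>c_0$. Put
\[
\gamma=g(M)/d>0,\qquad N=\gamma+M-u(0),\qquad Z=(M-u)/N\ge0 .
\]
Then $\Delta Z=\gamma/N+O(1/d)Z$ and $\gamma/N+Z(0)=1$. By Harnack's inequality and interior estimates, a subsequence satisfies $\gamma/N\to\gamma_0$ and $Z\to Z_0$ in $C^2_{loc}(\mathbb T\setminus\{x_*\})$, where
\[
Z_0\ge0,\qquad \Delta Z_0=\gamma_0,\qquad \gamma_0+Z_0(0)=1 .
\]
By B\^ocher's theorem, $Z_0=2^n\gamma_0\Gamma+\text{const}$, where $-\Delta\Gamma=\delta_{x_*}-2^{-n}$. Explicitly,
\[
\Gamma(x)=\int_0^\infty\Big(\prod_{i=1}^n\vartheta_t(x_i)-2^{-n}\Big)dt,
\]
where $\vartheta_t$ is the heat kernel of $\R/2\mathbb Z$ with pole at $1$. This kernel is even and strictly increasing on $[0,1]$. So $0$ is the only minimum point of $\Gamma$. By symmetry, $D^2\Gamma(0)$ is $2^{-n}/n$ times the identity.

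\emph{Step 4. No maximum near the openings or outside $Q$.} Fix $r<1/2$ and put
\[
A_r=\bigcup_\sigma\big(Q_\sigma\cup(Q\cap B_r(\sigma))\big),\qquad t_r=\max_{\overline Q\cap\partial B_r(x_*)}u .
\]
Then $t_r\to c_0$. For $t\ge t_r$, the function $v=(u-t)^+1_{A_r}$ belongs to $W^{1,2}(\Omega_\e)$. For small $\e$ it vanishes on at least half of each cube. So $\|v\|_s\le C\|\nabla v\|_2$ for a fixed $s>2$.

Since $g(u)\le g(M)$, testing with $v$ gives $\|\nabla v\|_2^2\le\gamma\int v$. Hence $\int v\le C\gamma|\{v>0\}|^{2-2/s}$. Stampacchia's iteration yields $u\le t_r+C\gamma$ in $A_r$, with $C$ independent of $r$ and $\e$. That is,
\[
\inf_{A_r}Z\ge\min_{\overline Q\cap\partial B_r(x_*)}Z-C\gamma/N .
\]

If $\gamma_0=0$, then $Z_0\equiv1$, and this inequality contradicts $\min Z=0$. So $\gamma_0>0$ and $Z_0\to\infty$ at $x_*$. For small $r$, the inequality excludes zeros of $Z$ from $\overline{A_r}$. By Step 3, the zeros of $Z$ tend to $0$, and $Z$ is even and uniformly convex near $0$. Hence the origin is the only maximum point of $u$, and it is nondegenerate.

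\emph{Step 5. Smoothing.} Fix $\e$ so small that this holds for all $d\in[\lambda d_1,\lambda d_2]$. Approximate $\Omega_\e$ by smooth contractible domains as in Section 2. By Lemma \ref{stable} and Step 1, in a sufficiently close approximation every ground state for these $d$ has exactly one maximum point, and it is close to $0$. Since $\operatorname{diam}\Omega_\e\le8\sqrt n$, the distance bound follows. A dilation by $\lambda^{-1/2}$ completes the proof. \qed

\section{The proof of Theorem \ref{T5}}
By scaling we take $d=1$. We perturb a thin rectangle, in which the maximum is attained along a whole side.

\emph{Step 1. The interval.} The ground states $U$ on $(0,\ell)$ form a compact set in $C^2$. Their energy, and hence their $W^{1,2}$ and $C^2$ norms, are bounded independently of $\ell\ge1$. So they are nonconstant for large $\ell$. They are also strictly monotone. Otherwise $U$ consists of several reflected copies of a monotone piece, and stretching one piece over $(0,\ell)$ lowers $\max_tJ_1(tU)$.

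If $U$ decreases, then $U(0)\ge c_0$ and $U(x)^2\le C/x$. Hence $\int_0^{x_0}U'^2\ge c$ for a fixed $x_0$, while $\int_{\ell/2}^\ell U'^2\le CU(\ell/2)\to0$ as $\ell\to\infty$. We fix $\ell$ so large that every decreasing ground state satisfies
\begin{equation}\label{moment}
\int_0^\ell(\ell-2x)U'^2\,dx>0 .
\end{equation}

\emph{Step 2. The rectangle.} Let $\Omega_0=(0,\ell)\times(-W,W)$. Then $m_1(\Omega_0)\le CW$, so for small $W$ Lemma \ref{stable} applies with $\Lambda=2$.

A ground state has $\|u\|_{W^{1,2}}^2\le CW$, so its vertical mean $\bar u(x)$ is bounded. Extend $u$ by reflections and dilate by $1/W$. On squares of a fixed size, the result has bounded mean and Dirichlet integral $O(W)$. Trudinger's inequality and local estimates give $u\le C_0$, with $C_0$ independent of $W$. We fix $W$ so small that
\begin{equation}\label{thin}
\Big(\frac\pi{3W}\Big)^2>1+\max_{[0,C_0+1]}|g'| .
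\end{equation}
Testing with $u-\bar u$ and using Poincar\'e's inequality on vertical segments gives $u=\bar u$. Thus the ground states of $\Omega_0$ are those of Step 1.

\emph{Step 3. Choice of the end.} For small $t>0$, let $\varphi(x)=t^3x-(x-\ell+t)^+$. Consider the convex hexagons
\[
\Omega_\e=\{0<x<\ell,\ |y|<W(1+\e\varphi(x))\}.
\]
Let $u$ be ground states in $\Omega_\e$, with $\e\to0$, and put $v(x,y)=u(x,(1+\e\varphi)y)$. By Lemma \ref{stable} and \eqref{energy}, a subsequence of $v$ converges to a ground state $U(x)$, uniformly and in $W^{1,2}$. In the new variables the functional is $J^0+\e J^1+O(\e^2)$, where $J^0$ is the functional of $\Omega_0$ and
\[
J^1(v)=\int_{\Omega_0}\Big(\varphi\big(\tfrac12v_x^2-\tfrac12v_y^2-G(v)\big)-\varphi'y\,v_xv_y\Big).
\]

Let $\check v(x,y)=v(\ell-x,y)$, and let $s$ maximize the energy of $s\check v$. Then $s\to1$. The energy of $s\check v$ is at least $m_1(\Omega_\e)$, and that of $sv$ is at most $m_1(\Omega_\e)$. Since $J^0(s\check v)=J^0(sv)$, we get $J^1(\check U)\ge J^1(U)$.

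The quantity $\frac12U'^2+G(U)$ is constant, and $U'$ vanishes at both ends. So this inequality reads
\[
0\le\int_0^\ell\big(\varphi(\ell-x)-\varphi(x)\big)U'^2\,dx=t^3\int_0^\ell(\ell-2x)U'^2\,dx+O(t^4).
\]
By \eqref{moment} and compactness, $U$ must be decreasing if $t$ is small.

\emph{Step 4. The maximum leaves the axis.} Test the equation with $v-\bar v$. By \eqref{thin}, $(v-\bar v)/\e$ is bounded in $W^{1,2}$. Its weak limit $V$ satisfies
\[
\int_{\Omega_0}\big(\nabla V\cdot\nabla\phi-g'(U)V\phi\big)=\int_{\Omega_0}\varphi'U'y\,\phi_y
\]
for all $\phi$ with zero vertical mean. By uniqueness $V$ is even in $y$. Hence $Z=V_y$ solves $\Delta Z+g'(U)Z=0$ in $(0,\ell)\times(0,W)$, with Neumann conditions at $x=0,\ell$ and
\[
Z(x,0)=0,\qquad Z(x,W)=W\varphi'U'=W\big(t^3U'+|U'|1_{(\ell-t,\ell)}\big).
\]

Reflect to a periodic strip. The maximum principle holds there by \eqref{thin}, so the Poisson kernel is positive. By Hopf's lemma,
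\[
Z_y(0,0)=\int_0^\ell\Pi(x)Z(x,W)\,dx,
\]
where $\Pi$ is continuous and positive on $[0,\ell]$ and depends only on $U$ and $W$. Since $U''(\ell)>0$, we get $Z_y(0,0)\ge ct^2-Ct^3$, uniformly over the compact set of decreasing ground states. We fix $t$ so small that this is positive and Step 3 applies.

The functions $u_y/\e$ are bounded in $L^2$. After reflection in $x=0$ they solve the linearized equation near the origin, so they converge to $Z$ in $C^1$ there. Thus $u_{yy}>0$ in a fixed neighborhood of the origin. The maximum points of $u$ accumulate only on the side $x=0$. Hence, for small $\e$, no ground state in $\Omega_\e$ attains its maximum on the axis $y=0$.

\emph{Step 5. Smoothing.} Fix such an $\e$, with the ground states bounded by $C_0+\frac12$. Approximate $\Omega_\e$ by smooth uniformly convex domains, symmetric in $y$, whose vertical segments have length at most $3W$. By Lemma \ref{stable}, in a close approximation every ground state $u$ satisfies $u\le C_0+1$ and has no maximum point on the axis. In particular it is nonconstant.

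The function $u(x,y)-u(x,-y)$ has zero vertical mean, so its equation and \eqref{thin} force it to vanish. Thus $u$ is even in $y$, and its maximum points come in pairs. \qed

\end{document}
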